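\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sq}{\sqrt{2}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\allowdisplaybreaks

\title{\bf The extremal process of super-Brownian motion with an arbitrary supercritical branching mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ren, Song and Zhang, and then Ren, Yang and Zhang, showed that a supercritical super-Brownian motion seen from its front converges in distribution, under moment and growth conditions on the branching mechanism. We remove these conditions. For every nonlinear supercritical mechanism with finite mean, the suitably centered process converges to a randomly shifted decorated Poisson random measure. Bramson's centering $\sq t-\frac{3}{2\sq}\log t$ is correct if and only if the $L\log^2L$ condition holds, and the limit has a finite rightmost point if and only if the Keller--Osserman condition holds. The convergence is derived from the subadditivity of the K-P-P semigroup and a one-crossing property, without knowing the position of the front.
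\end{abstract}

\section{Introduction}

\subsection{Super-Brownian motion and the K-P-P equation}

Let $\mathcal B_b^+(\R)$ be the set of bounded nonnegative Borel functions, $C_c^+(\R)$ the subset of continuous functions with compact support, and $\mathcal M_c(\R)$ the set of finite measures with compact support. We write $\langle\phi,\mu\rangle:=\int\phi\,d\mu$ and $\|\mu\|:=\langle1,\mu\rangle$. The translate of $\mu$ by $x$ is $\mu+x$, and $\max\mu$ is the supremum of its support ($-\infty$ if $\mu=0$). Radon measures carry the vague topology. A standard Brownian motion is denoted by $B$ and its semigroup by $P_t$.

Consider a supercritical branching mechanism
\begin{equation}\label{psi}
\psi(\lambda)=-\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda y}-1+\lambda y\big)\Pi(dy),\qquad \lambda\ge0,
\end{equation}
where $\alpha>0$, $\beta\ge0$ and $\int(y\wedge y^2)\Pi(dy)<\infty$. By scaling we take $\alpha=1$. We exclude the case $(\beta,\Pi)=(0,0)$, in which the process is a deterministic heat flow. \emph{Nothing else is assumed about $\psi$.} The super-Brownian motion $(X_t,\p_\mu)$ is the measure-valued Markov process with
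\[
\p_\mu\big[e^{-\langle\phi,X_t\rangle}\big]=e^{-\langle u_\phi(t,\cdot),\mu\rangle},\qquad\phi\in\mathcal B_b^+(\R),
\]
where $u_\phi$ solves the K-P-P equation $\partial_tu=\frac12\partial_x^2u-\psi(u)$ with initial condition $\phi$; see \cite{Li}. Put
\[
g(\lambda):=1+\psi(\lambda)/\lambda,\qquad \lambda^*:=\sup\{\lambda>0:g(\lambda)<1\}\in(0,\infty].
\]
The function $g$ is continuous and strictly increasing, with $g(0):=g(0+)=0$.

Fix $\theta\in(0,\lambda^*)$. By Lemma \ref{wave} below, there is a unique positive solution of
\begin{equation}\label{tw}
\tfrac12w''+\sq w'=\psi(w),\qquad w(0)=\theta,\qquad \lim_{x\to-\infty}e^{\sq x}w(x)=0,
\end{equation}
and it decreases from $\lambda^*$ to $0$. Define the increasing bijection $\Phi:[0,\infty]\to[0,\lambda^*]$ by $\Phi(e^{-\sq x})=w(x)$.

\subsection{Known results on the extremal process}

Let $m_B(t):=\sq t-\frac3{2\sq}\log t$. For branching Brownian motion, Bramson \cite{Bramson} found that the maximum is located at $m_B(t)$, and the extremal process was constructed in \cite{ABBS,ABK}. For super-Brownian motion the following conditions are relevant.
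\begin{description}
\item[(A1)] $\psi(+\infty)=+\infty$, that is, $\lambda^*<\infty$.
\item[(A2)] $\int_{(1,\infty)}y^{1+\delta}\Pi(dy)<\infty$ for some $\delta>0$.
\item[(A3)] $\psi(\lambda)\ge-a\lambda+b\lambda^{1+\delta}$ for some $a,b,\delta>0$ and all $\lambda>0$.
\item[(LL)] $\int_{(1,\infty)}y(\log y)^2\Pi(dy)<\infty$.
\item[(KO)] $\int_1^\infty\lambda^{-1}g(\lambda)^{-1/2}d\lambda<\infty$.
\end{description}
The last one is equivalent to (A1) together with $\int^\infty(\int_{\lambda^*}^y\psi)^{-1/2}dy<\infty$. This is the Keller--Osserman condition, known for superprocesses from Sheu's work \cite{Sheu}.

Ren, Song and Zhang \cite{RSZ} proved the convergence of $X_t-m_B(t)$ under (KO) and the assumption that $\int_{(1,\infty)}y(\log y)^{2+\delta}\Pi(dy)<\infty$ for some $\delta>0$. Ren, Yang and Zhang \cite[Theorems 1.6 and 1.8]{RYZ} proved it under (A1) and (A2), by means of the skeleton decomposition. Both papers treat test functions in
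\[
\mathcal H:=\Big\{\phi\in\mathcal B_b^+(\R):\int_0^\infty ye^{\sq y}\phi(-y)\,dy<\infty\Big\}.
\]
Both use (A3) for the convergence of the maximum and for the decorated Poisson representation. Without (A3), the representation in \cite[Theorem 1.12]{RYZ} contains an additional absolutely continuous term, whose coefficient $\iota\ge0$ is not determined there.

These proofs rest on Bramson's estimates and on the limit of the derivative martingale. That limit vanishes when (LL) fails \cite{KLMR,RYZ}, and there is no skeleton when (A1) fails. For branching random walks, the minimum and the extremal process are known to converge under the analogue of (LL) \cite{Aidekon,Madaule}. Bachmann \cite{Bachmann} treated the minimum for log-concave steps and finite mean offspring. For the K-P-P equation with a $C^1$ nonlinearity, $[0,1]$-valued solutions with localized data converge in shape when each is centered at its own level set \cite{KPP,Uchiyama,Lau}. This does not give an extremal process, for which \emph{one} centering must serve all initial conditions. The centering can be far from $m_B$: for $g(\lambda)$ of order $|\log\lambda|^{1-r}$ with $1<r<3$, Bouin and Henderson \cite{BH} found delays that grow like a power of $t$.

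\subsection{Statement of main results}

For $t>0$, the function $u_{\theta1_{[0,\infty)}}(t,\cdot)$ increases strictly and continuously from $0$ to a value larger than $\theta$. So we can define $m(t)$ by
\begin{equation}\label{defm}
u_{\theta1_{[0,\infty)}}(t,-m(t))=\theta .
\end{equation}

\begin{theorem}\label{th1}
For every $\phi\in\mathcal B_b^+(\R)$ there is $C(\phi)\in[0,\infty]$ such that
\[
u_\phi(t,x-m(t))\to\Phi\big(C(\phi)e^{\sq x}\big)\quad\text{locally uniformly in $x$, as }t\to\infty.
\]
One has $C(\phi)>0$ unless $\phi=0$ a.e., and $C(\phi)<\infty$ if $\phi(x)=O(e^{\kappa x})$ as $x\to-\infty$ for some $\kappa>\sq$. Moreover $m(t)/t\to\sq$, and $m(t+s)-m(t)\to\sq s$ for each $s>0$.
\end{theorem}

If $C(\phi)=\lambda^*=\infty$, the statement means divergence, uniformly on compact sets. The next theorem shows that (LL) and $\mathcal H$ are the exact conditions for Bramson's centering.

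\begin{theorem}\label{th2}
(i) If (LL) fails, then $m(t)-m_B(t)\to-\infty$.

(ii) If (LL) holds, then $m(t)-m_B(t)$ has a finite limit, and $w(x)\sim\ell xe^{-\sq x}$ as $x\to\infty$ for some $\ell\in(0,\infty)$. For every $\phi\in\mathcal B_b^+(\R)$ the limit
\[
C_B(\phi):=\lim_{r\to\infty}\sqrt{\frac2\pi}\int_0^\infty ye^{\sq y}u_\phi(r,-y-\sq r)\,dy
\]
exists in $[0,\infty]$. It is finite if and only if $\phi\in\mathcal H$, and
\[
u_\phi(t,x-m_B(t))\to\Phi\big(\ell^{-1}C_B(\phi)e^{\sq x}\big)\quad\text{locally uniformly in }x.
\]
\end{theorem}

We now set $\cE_t:=X_t-m(t)$ and $D_t:=\langle w(\sq t-\cdot),X_t\rangle$.

\begin{theorem}\label{th3}
Let $\mu\in\mathcal M_c(\R)$. Under $\p_\mu$, $D_t$ converges in probability to a finite random variable $D_\infty$, with
\begin{equation}\label{lapD}
\p_\mu\big[e^{-\lambda D_\infty}\big]=\exp\big\{-\langle\Phi(\lambda e^{\sq\,\cdot}),\mu\rangle\big\},\qquad\p_\mu(D_\infty=0)=e^{-\lambda^*\|\mu\|}.
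\end{equation}
There is a nonzero random Radon measure $\triangle$, whose law does not depend on $\mu$, such that $(D_\infty,\cE_t)$ converges in distribution to $(D_\infty,\cE_\infty)$, where
\[
\cE_\infty=\sum_i(\triangle_i+e_i).
\]
Here, given $D_\infty$, the $e_i$ are the atoms of a Poisson process with intensity $D_\infty\sq e^{-\sq x}dx$, and the $\triangle_i$ are independent copies of $\triangle$, independent of everything else. For lower semicontinuous $\phi\in\mathcal B_b^+(\R)$,
\begin{equation}\label{lapE}
\E\big[e^{-\langle\phi,\cE_\infty\rangle}\,\big|\,D_\infty\big]=e^{-C(\phi)D_\infty}\qquad(\infty\cdot0:=0).
\end{equation}
\end{theorem}

In particular, the coefficient $\iota$ of \cite{RYZ} is always zero.

\begin{theorem}\label{th4}
Let $\mu\in\mathcal M_c(\R)$ and $\tilde c:=\sup_\lambda C(\lambda1_{(0,\infty)})$. Then $\tilde c<\infty$ if and only if (KO) holds. In that case $(\cE_t,\max\cE_t)$ converges in distribution to $(\cE_\infty,\max\cE_\infty)$, and
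\[
\p(\max\cE_\infty\le y)=\p_\mu\big[\exp\{-\tilde cD_\infty e^{-\sq y}\}\big],\qquad y\in\R.
\]
Otherwise $\max\cE_\infty=+\infty$ a.s.\ on $\{D_\infty>0\}$.
\end{theorem}

\begin{remark}\rm
(i) Under (A1) and (A2), Theorem \ref{th2}(ii) gives the convergence in \cite[Theorem 1.6]{RYZ}, and $D_\infty/\ell$ has the law of the derivative martingale limit used there. When (LL) fails, $X_t-m_B(t)$ tends to the null measure. We do not give a closed formula for $m(t)$ in that case.

(ii) Sections \ref{s2} and \ref{s3} use only that $\psi$ is convex and $C^1$, with $g$ strictly increasing from $0$, provided (LL) is read as $\int_0^1g(\lambda)|\log\lambda|\lambda^{-1}d\lambda<\infty$. So Theorems \ref{th1} and \ref{th2} also apply to branching Brownian motion with any supercritical offspring law of finite mean. If $F$ is its generating function, take $\psi(u)$ proportional to $F(1-u)-1+u$ on $[0,1]$ and extend it linearly.
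\end{remark}

The main new step is Lemma \ref{key}. It shows that a solution which overtakes a reference front at one late time can never fall back by more than a small amount. The one-crossing argument goes back to \cite{KPP}, and comparison with sign-changing waves is used systematically in \cite{Polacik}. Section \ref{s3} starts from a version of the Laplace transform identity of Berestycki, Brunet and Derrida \cite{BBD}, and Section \ref{s4} uses the conditioning argument of Lalley and Sellke \cite{LS}.

\section{Convergence of the Laplace functionals}\label{s2}

\subsection{Comparison lemmas}

We reflect space and pass to the moving frame. For $f=\phi(-\,\cdot)$, put $T_tf(x):=u_\phi(t,-x-\sq t)$. This defines a semigroup that commutes with translations, and $U(t,x)=T_tf(x)$ solves
\begin{equation}\label{pde}
\partial_tU=\tfrac12\partial_x^2U+\sq\,\partial_xU-\psi(U).
\end{equation}
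Set $\psi=0$ on $(-\infty,0)$. If $\lambda^*<\infty$ we only consider bounded solutions. If $\lambda^*=\infty$ then $-1\le\psi'\le0$, and we allow data and solutions of at most exponential growth in $x$. In both cases $\psi$ is Lipschitz on the range of a solution. Let
\[
H:=1_{(-\infty,0]},\qquad Y^x_s:=x+\sq s+B_s,\qquad L_tf(x):=e^t\E f(Y_t^x)=e^{-\sq x}P_t(e^{\sq\,\cdot}f)(x).
\]
The letter $K$ denotes positive constants that may change from line to line.

For two solutions $U_1,U_2$, the Feynman--Kac formula gives
\begin{equation}\label{FK}
(U_1-U_2)(t,x)=\E\Big[(U_1-U_2)(0,Y_t^x)\exp\int_0^t\zeta(t-s,Y_s^x)\,ds\Big],
\end{equation}
where $\zeta=-(\psi(U_1)-\psi(U_2))/(U_1-U_2)$ is bounded and at most $1$. If $U_2=0\le U_1$, then $\zeta=1-g(U_1)$.

\begin{lemma}\label{basic}
Let $f,f_1,f_2\ge0$.
\begin{enumerate}
\item[(1)] $T_tf_1-T_tf_2\le L_t(f_1-f_2)^+$. Thus $T_t$ preserves order and increasing limits, and $T_tf\le L_tf$.
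\item[(2)] $T_t(f_1+f_2)\le T_tf_1+T_tf_2$, and $T_t(Mf)\le MT_tf$ for $M\ge1$.
\item[(3)] If $\lambda^*<\infty$, then $\limsup_{t\to\infty}\|T_tf\|_\infty\le\lambda^*$.
\item[(4)] For $\lambda,\tau>0$ and $r\in\R$,
$\ T_\tau(\lambda H)\ge\lambda e^{\tau-\tau g(e^\tau\lambda)}\,\p(B_\tau\ge r+\sq\tau)\,H(\cdot-r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{FK}. Part (2), which is also in \cite[Lemma 2.3]{RSZ}, follows from \eqref{FK} with $U_2=0$, since $g$ is increasing. The same formula and the bound $T_s(\lambda H)\le e^s\lambda$ give (4). For (3), compare with a solution of $u'=-\psi(u)$.
\end{proof}

\begin{lemma}\label{cross}
Let $U_1,U_2$ solve \eqref{pde}. Suppose that at time $0$, $U_1\ge U_2$ on $(-\infty,a)$ and $U_1\le U_2$ on $(a,\infty)$. Fix $t>0$. If $U_1\le U_2$ at $(t,x_0)$, then the same holds at $(t,x)$ for all $x\ge x_0$. If $U_1\ge U_2$ at $(t,x_0)$, then the same holds for all $x\le x_0$.
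\end{lemma}

\begin{proof}
We use the path switching of \cite{KM}. Write $(U_1-U_2)(t,\cdot)=G^+-G^-$, where $G^\pm$ is the right side of \eqref{FK} for the positive, respectively negative, part of the initial difference. Each of $G^\pm$ is strictly positive or identically zero.

For $x_1<x_2$, the product $G^+(x_2)G^-(x_1)$ is an expectation over independent paths with $Y_t^{x_2}\le a\le Y_t^{x_1}$. Such paths meet. Exchanging them after their first meeting preserves their joint law and the product of the exponential weights. Hence $G^+(x_2)G^-(x_1)\le G^+(x_1)G^-(x_2)$. So either $G^-\equiv0$ or $G^+/G^-$ is nonincreasing, and both claims follow.
\end{proof}

\subsection{Travelling waves and their truncations}

Fix $\nu\in(0,\sq)$ with $(\sq-\nu)^2<2g(\theta)$.

\begin{lemma}\label{wave}
(1) Problem \eqref{tw} has a unique positive solution $w$. It decreases strictly from $\lambda^*$ to $0$. The function $h(x):=e^{\sq x}w(x)$ is increasing and satisfies $h''=2g(w)h$. The function $p:=-w'/w$ satisfies $0<p<\sq$ on $\R$, $p<\nu$ on $(-\infty,0]$, and $p(+\infty)=\sq$.

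(2) For $c<\sq$ close to $\sq$, there is a decreasing solution $W_c$ of $\frac12W''+cW'=\psi(W)$ on $\R$ such that $w\le W_c\le\lambda^*\wedge\theta e^{-\nu x}$ on $(-\infty,0]$. It changes sign at some $x_c>0$ and is bounded on $[0,\infty)$. Moreover $W_c\to w$ locally uniformly as $c\uparrow\sq$.
\end{lemma}

\begin{proof}
Let $c\le\sq$ be so close to $\sq$ that $2c>\nu$ and $\nu^2/2-c\nu+1<g(\theta)$. Then $\theta e^{-\nu x}$ is a supersolution of $\frac12W''+cW'=\psi(W)$ on $(-\infty,0]$. For $c=\sq$ we take the constant $\theta$ as a subsolution. For $c<\sq$ we take $w$, once it has been constructed; it is a subsolution because $(c-\sq)w'\ge0$.

Solve on $[-n,0]$ between the sub- and supersolution, with the boundary values of the subsolution. These solutions are at most $\lambda^*$ by the maximum principle. Letting $n\to\infty$ along a subsequence gives a solution $W$ on $(-\infty,0]$ with $W(0)=\theta$. Since $W$ is not constant, $W<\lambda^*$. Continue $W$ to the right by the equation.

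As long as $0<W<\lambda^*$, we have $(e^{2cx}W')'=2e^{2cx}\psi(W)<0$. By the mean value theorem and $2c>\nu$, $e^{2cx}W'\to0$ along a sequence tending to $-\infty$. Hence $W'<0$ as long as $W>0$. A finite limit of $W$ at $\pm\infty$ must be a zero of $\psi$. So $W(-\infty)=\lambda^*$, and $W(+\infty)=0$ if $W$ stays positive. Where $W>0$, the function $p=-W'/W$ satisfies
\begin{equation}\label{ric}
p'=(p-c)^2+2-c^2-2g(W).
\end{equation}

Take $c=\sq$ and $w:=W$. Then $h''=2g(w)h$ and $h(-\infty)=0$, so $h$ is convex, increasing and positive on $\R$. Thus $\sigma:=\sq-p=h'/h$ is positive, and $\sigma'=2g(w)-\sigma^2$. This gives $\sigma(+\infty)=0$. On $(-\infty,0]$, we have $\sigma'\ge2g(\theta)-(\sq-\nu)^2>0$ wherever $\sigma\le\sq-\nu$. If there were such a point, $\sigma$ would become negative further to the left. Hence $p<\nu$ on $(-\infty,0]$.

For uniqueness, consider two solutions of \eqref{tw} that are positive on $(-\infty,0]$. The difference $d$ of the corresponding functions $h$ vanishes at $0$ and at $-\infty$, and $d''$ has the sign of $d$. So $d=0$.

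Take $c<\sq$ and $W_c:=W$. If $W_c$ stayed positive, then $g(W_c)\to0$ and \eqref{ric} would make $p$ blow up at a finite point. So $W_c$ has a zero $x_c$, beyond which $W_c''=-2cW_c'$. By uniqueness, every limit point of $W_c$ in $C^1_{\rm loc}((-\infty,0])$ as $c\uparrow\sq$ equals $w$. Continuous dependence extends the convergence to $\R$.
\end{proof}

From $p(+\infty)=\sq$ we obtain $w(x)=e^{-\sq x+o(x)}$ as $x\to\infty$, and
\begin{equation}\label{rv}
\lim_{\lambda\downarrow0}\Phi(b\lambda)/\Phi(\lambda)=b,\qquad b\in[0,\infty].
\end{equation}

For real $k\ge0$, define $w_k:=w1_{(-\infty,-k]}$ and $V_k(t,x):=T_tw_k(x)$. Since $T_tw=w$, we have $V_k\le w$. For $t>0$, the function $V_k(t,\cdot)$ is continuous and strictly decreasing by \eqref{FK}. Also $w-V_k(t,\cdot)\le L_t(w-w_k)$, which tends to $0$ at $-\infty$. So there is a unique $\gamma_k(t)\ge0$ with $V_k(t,-\gamma_k(t))=\theta$. Put
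\[
w^*(z):=w(z)\ \text{ for }z\ge0,\qquad w^*(z):=\theta e^{-\nu z}\ \text{ for }z\le0.
\]

\begin{lemma}\label{ref}
Fix $k\ge0$ and let $t\to\infty$.
\begin{enumerate}
\item[(1)] $\gamma_k(t)\to\infty$ and $\gamma_k(t)/t\to0$.
\item[(2)] $V_k(t,\cdot-\gamma_k(t))\to w$ locally uniformly, and $V_k(t,\cdot-\gamma_k(t))\le w^*$ for large $t$.
\item[(3)] $\gamma_k(t+s)-\gamma_k(t)\to0$ for each $s>0$, and $\gamma_k(t)-\inf_{s\ge t}\gamma_k(s)\to0$.
\item[(4)] For $R\ge k$ and all $t,x$, $\ V_R(t,x)\le e^{\nu(R-k)}V_k(t,x+R-k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{cross} to $V_k$ and the stationary solution $w(\cdot+\gamma_k(t))$, with $a=-k$. This gives
\begin{equation}\label{steep}
V_k(t,z-\gamma_k(t))\ge w(z)\ \ (z\le0),\qquad V_k(t,z-\gamma_k(t))\le w(z)\ \ (z\ge0).
\end{equation}

(1) We have $V_k(t,x)\le L_tw_k(x)\le e^{-\sq x}(2\pi t)^{-1/2}\int_{-\infty}^0h$, so $\gamma_k(t)\to\infty$. Let $\delta\in(0,1)$. Choose $\tau$ with $e^\tau\p(B_\tau\ge(\sq-\delta)\tau)\ge e$, and then $\lambda\in(0,\theta]$ with $\tau g(e^\tau\lambda)\le1$. Lemma \ref{basic}(4) gives $T_\tau(\lambda H)\ge\lambda H(\cdot+\delta\tau)$. It also gives $T_s(\lambda H)(0)\ge\lambda'$ for $s\le\tau$, with some $\lambda'>0$. Since $w_k\ge\lambda H(\cdot+k)$, iteration yields $V_k(t,-k-\delta t)\ge\lambda'$ for all $t$. By \eqref{steep}, $\gamma_k(t)-\delta t$ is then bounded above.

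(2) Fix $c$ as in Lemma \ref{wave}(2) and let $\delta:=\sq-c$. For large $t$, the number $a:=\delta t-\gamma_k(t)$ is positive by (1). The function $(s,x)\mapsto W_c(x+\delta s-a)$ solves \eqref{pde}. At $s=0$ and for $x\le a$, we have $W_c(x-a)\ge w(x-a)\ge w_k(x)$. For $x>a$ we have $w_k(x)=0$, while $W_c(x-a)$ changes sign once. So Lemma \ref{cross} applies. The two solutions agree at $(t,-\gamma_k(t))$, whence
\[
V_k(t,z-\gamma_k(t))\le W_c(z)\ \ (z\le0),\qquad V_k(t,z-\gamma_k(t))\ge W_c(z)\ \ (z\ge0).
\]
Together with \eqref{steep}, this gives the bound by $w^*$. Letting $t\to\infty$ and then $c\uparrow\sq$ gives the convergence.

(3) By Lemma \ref{basic}(1),
\[
|V_k(t+s,\cdot-\gamma_k(t))-w|\le L_s|V_k(t,\cdot-\gamma_k(t))-w|.
\]
The right side tends to $0$ by (2) and dominated convergence, which proves the first claim. Next, (2) and \eqref{steep} give $V_k(t,z-\gamma_k(t))\le w(z)+\eps_te^{-\sq z}$ for all $z$, with $\eps_t\to0$. Since $L_s$ fixes $e^{-\sq z}$, the same bound holds for $V_k(t+s,z-\gamma_k(t))$, for all $s\ge0$. For fixed $z>0$ and large $t$, this bound is less than $\theta$. Hence $\gamma_k(t+s)>\gamma_k(t)-z$ for all $s\ge0$.

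(4) Since $p<\nu$ on $(-\infty,0]$, we have $w_R\le e^{\nu(R-k)}w_k(\cdot+R-k)$. Apply Lemma \ref{basic}(2).
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

\begin{lemma}\label{key}
Let $f$ satisfy $0\le f\le w(-k)$, and let $R\ge k$, $a\in\R$ and $t_0>0$. Suppose that $T_{t_0}f(x_0)\ge V_k(t_0,x_0-a)$ for some $x_0\le a-R$. Then
\[
V_k(t,x-a)\le T_tf(x)+V_R(t-t_0,x-a)\qquad\text{for all }t\ge t_0,\ x\in\R.
\]
\end{lemma}

\begin{proof}
We have $w_k(\cdot-a)\ge f$ to the left of $a-k$, and $w_k(\cdot-a)=0\le f$ to the right. By Lemma \ref{cross}, $V_k(t_0,x-a)\le T_{t_0}f(x)$ for $x\ge x_0$. For $x<x_0$ we have $V_k(t_0,x-a)\le w(x-a)=w_R(x-a)$. Thus $V_k(t_0,\cdot-a)\le T_{t_0}f+w_R(\cdot-a)$. Apply $T_{t-t_0}$ and Lemma \ref{basic}(2).
\end{proof}

Put $\gamma(t):=\sq t-m(t)$, so that $T_t(\theta H)(-\gamma(t))=\theta$. The convergence in Theorem \ref{th1} says that for bounded $f\ge0$,
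\begin{equation}\label{conv}
T_tf(z-\gamma(t))\to\Phi\big(C(f)e^{-\sq z}\big)\quad\text{locally uniformly in }z.
\end{equation}
Here and below we write $C(f)$ for $C(\phi)$ when $f=\phi(-\,\cdot)$.

\medskip\noindent\textbf{Proof of \eqref{conv}:}
\emph{Step 1: $f\le w(-k)$, with $\gamma_k$ in place of $\gamma$.} Let $A$ be the set of $a\in\R$ such that
\[
\liminf_{t\to\infty}\inf_{|z|\le M}\big[T_tf(z-\gamma_k(t))-w(z-a)\big]\ge0\quad\text{for all }M.
\]
We claim that $a\in A$ whenever there are $\eps>0$, times $t_n\to\infty$ and a bounded sequence $z_n$ with
\begin{equation}\label{over}
T_{t_n}f(z_n-\gamma_k(t_n))\ge w(z_n-a)+\eps .
\end{equation}
Indeed, by Lemma \ref{ref}(1),(2), for large $n$ the hypothesis of Lemma \ref{key} holds with $t_0=t_n$, $x_0=z_n-\gamma_k(t_n)$ and $R=R_n:=a-x_0$. Moreover $R_n\to\infty$. With Lemma \ref{ref}(4) we get, for $t\ge t_n$,
\[
T_tf(z-\gamma_k(t))\ge V_k(t,z-a-\gamma_k(t))-e^{\nu(R_n-k)}V_k\big(t-t_n,z-a+R_n-k-\gamma_k(t)\big).
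\]
As $t\to\infty$, Lemma \ref{ref}(2),(3) show that the right side converges locally uniformly to
\[
w(z-a)-e^{\nu(R_n-k)}w(z-a+R_n-k).
\]
Since $\nu<\sq$, the second term tends to $0$ locally uniformly as $n\to\infty$. This proves the claim.

Let $a^*:=\sup A\in[-\infty,\infty]$. By definition, $w(z-a^*)$ is a locally uniform asymptotic lower bound for $T_tf(z-\gamma_k(t))$. It is also an upper bound. For $a^*=\infty$ this holds because $T_tf\le\lambda^*$. For $a^*<\infty$, a failure of the upper bound would give \eqref{over} for some $a>a^*$, contradicting the claim. Finally $w(z-a^*)=\Phi(e^{\sq a^*}e^{-\sq z})$.

\emph{Step 2: the centerings agree.} Apply Step 1 to $f=\theta H$. Since $\theta H\le w_k(\cdot-k)$, we have $a^*<\infty$. For $R\ge k$ we have $w_k\le M_R\theta H+w_R$ with $M_R:=w(-R)/\theta\ge1$. If $a^*=-\infty$, then Lemmas \ref{basic}(2) and \ref{ref} would give $w(0)\le e^{\nu(R-k)}w(R-k)$ for all $R\ge k$, which is false. So $a^*$ is finite, and $\gamma_k(t)-\gamma(t)\to a^*$.

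It follows that \eqref{conv} holds whenever $\|f\|_\infty<\lambda^*$. It also holds for $f=w_k$, with $0<C(w_k)<\infty$. Furthermore $C(\theta H)=1$, and $\gamma$ has the properties in Lemma \ref{ref}(1),(3). This proves the assertions about $m(t)$.

\emph{Step 3: $\|f\|_\infty\ge\lambda^*$.} Given $\eps>0$, choose $s$ with $\|T_sf\|_\infty<(1+\eps)\lambda^*$, and put $f_\eps:=T_sf/(1+\eps)$. Then
\[
T_tf_\eps\le T_{t+s}f\le(1+\eps)T_tf_\eps,
\]
and \eqref{conv} holds for $f_\eps$. Let $C(f)\in[0,\infty]$ be a limit point of $C(f_\eps)$ as $\eps\to0$. Here $\Phi$ is bounded and continuous on $[0,\infty]$, so \eqref{conv} follows for $f$.\qed

\medskip
Let $\mathcal K$ be the set of bounded $f\ge0$ that vanish on a right half-line and are not a.e.\ zero. Each $f\in\mathcal K$ is bounded by a multiple of a translate of $w_0$. Translates of $w^*$ are comparable to $w^*$. Hence
\begin{equation}\label{env}
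T_tf(z-\gamma(t))\le Kw^*(z)\qquad\text{for }f\in\mathcal K,\ z\in\R\text{ and large }t.
\end{equation}
The next lemma completes the proof of Theorem \ref{th1}.

\begin{lemma}\label{propC}
Let $f,f_1,f_2,\ldots$ be bounded and nonnegative.
\begin{enumerate}
\item[(1)] $C$ is monotone, $C(f(\cdot-a))=e^{\sq a}C(f)$ and $C(T_sf)=C(f)$. Also $C(f_1+f_2)\le C(f_1)+C(f_2)$, and $C(Mf)\le MC(f)$ for $M\ge1$.
\item[(2)] For $k\ge0$ and $\eps\in(0,1)$ there is $R\ge k$ with the following property. If $f\le w(-k)$ and $C(f)<(1-\eps)e^{\sq a}C(w_k)$, then $T_tf(x)\le V_k(t,x-a)$ for all $t>0$ and $x\le a-R$.
\item[(3)] If $f_n\uparrow f$, then $C(f_n)\uparrow C(f)$.
\item[(4)] $C(f)>0$ unless $f=0$ a.e. For $\kappa>\sq$, $C(e^{-\kappa x^+})<\infty$. For $f\in\mathcal K$, $C(\lambda f)\to0$ as $\lambda\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first three statements follow from \eqref{conv} and Lemma \ref{ref}(3). For the others, pass to the limit in Lemma \ref{basic}(2), divide by $w(z)$, let $z\to\infty$ and use \eqref{rv}.

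(2) Treated in the same way, Lemma \ref{ref}(4) gives $C(w_R)\le e^{-(\sq-\nu)(R-k)}C(w_k)$. Choose $R$ so that this is at most $\eps C(w_k)$. If the conclusion failed, Lemma \ref{key} would give $e^{\sq a}C(w_k)\le C(f)+e^{\sq a}C(w_R)$, contrary to the hypothesis.

(3) Suppose first that $f\le w(-k)$ for some $k$, and that $\sup_nC(f_n)<(1-\eps)e^{\sq a}C(w_k)$. The bound in (2) holds for each $f_n$, and hence for $f$. Since $\gamma(t)\to\infty$, it follows that $C(f)\le e^{\sq a}C(w_k)$. As $a$ and $\eps$ are arbitrary, $C(f)\le\sup_nC(f_n)$. In the remaining case, apply this to $T_sf_n/(1+\eps)$, with $s$ as in Step 3. By (1) we get $C(f)\le(1+\eps)\sup_nC(f_n)$.

(4) By (1) and $C(\theta H)=1$, we have $0<C(H)<\infty$. If $f$ is not a.e.\ zero, then $T_1f$ is continuous and positive, so $H\le MT_1f+H(\cdot+1)$ for some $M\ge1$. Thus $MC(f)\ge(1-e^{-\sq})C(H)>0$.

Next, Lemma \ref{basic}(4) gives
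\begin{equation}\label{rec}
C(\lambda H)\ge e^{\sq r}\,C\big(\lambda e^{\tau-\tau g(e^\tau\lambda)}\p(B_\tau\ge r+\sq\tau)\,H\big).
\end{equation}
Let $\sq<\kappa'<\kappa$ and $\tau=r^2$. As $r\to\infty$, the quantity $e^\tau\p(B_\tau\ge r+\sq\tau)$ is of order $r^{-1}e^{-\sq r}$. Fix $r$ so large that it exceeds $e^{1-\kappa'r}$. For small $\lambda$ we have $\tau g(e^\tau\lambda)\le1$, and then $C(e^{-\kappa'r}\lambda H)\le e^{-\sq r}C(\lambda H)$. By iteration, $C(\lambda H)\le K\lambda^{\sq/\kappa'}$ for $\lambda\le1$. This proves the last claim. Finally $e^{-\kappa x^+}\le\sum_{j\ge0}e^{-\kappa j}H(x-j-1)$. So (1) and (3) give
\[
C(e^{-\kappa x^+})\le K\sum_{j\ge0}e^{\sq j(1-\kappa/\kappa')}<\infty.\qedhere
\]
\end{proof}

\section{The centering term}\label{s3}

\subsection{A Laplace transform identity}

Let $\ell:=h'(+\infty)=2\int_\R g(w)h\in(0,\infty]$. By Lemma \ref{app}, $\ell<\infty$ if and only if (LL) holds. In that case $w(x)\sim\ell xe^{-\sq x}$. For bounded $f\ge0$ put
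\[
\tilde f(x):=e^{\sq x}f(x),\quad v(t,x):=e^{\sq x}T_tf(x),\quad q(t,x):=g(T_tf(x))v(t,x),\quad Q(t):=\int_\R q(t,x)\,dx.
\]
Then
\begin{equation}\label{heat}
\partial_tv=\tfrac12\partial_x^2v-q,\qquad v(0,\cdot)=\tilde f,\qquad 0\le q\le Kv.
\end{equation}
For $f\in\mathcal K$, the bound $v\le P_t\tilde f$ justifies the integrations of \eqref{heat} made below.

\begin{lemma}\label{taub}
Let $f\in\mathcal K$. Then $\int v(t,x)\,dx\to0$, the limit $I(f):=\lim_{t\to\infty}\int x^+v(t,x)\,dx$ exists and is finite, and
\begin{equation}\label{Q}
\lim_{t\to\infty}e^{\sq\gamma(t)}Q(t)=\tfrac12\ell\,C(f),\qquad\lim_{t\to\infty}t^{1/2}\int_t^\infty Q(s)\,ds=\sqrt{2/\pi}\,I(f).
\end{equation}
\end{lemma}

\begin{proof}
Write $C(f)=e^{\sq a}$ and $U_t:=T_tf(\cdot-\gamma(t))$. Then
\[
e^{\sq\gamma(t)}Q(t)=\int g(U_t(z))e^{\sq z}U_t(z)\,dz,
\]
and the integrand tends to $\frac12e^{\sq a}h''(z-a)$. If $\ell=\infty$, the first limit in \eqref{Q} follows from Fatou's lemma. If $\ell<\infty$, it follows by dominated convergence. Indeed, by \eqref{env} and \eqref{rv} there is $b$ such that $U_t(z)\le w(z-b)$ for large $z$, so there the integrand is at most $Kh''(z-b)$. Elsewhere it is at most $Ke^{(\sq-\nu)z}$.

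In particular $e^{-\sq\gamma(t)}\le KQ(t)$ for large $t$. Since $\gamma$ is nondecreasing up to $o(1)$, for large $t$ we have
\begin{equation}\label{mono}
te^{-\sq\gamma(t)}\le K\int_{t/2}^\infty e^{-\sq\gamma(s)}ds\le K\int_{t/2}^\infty Q(s)\,ds.
\end{equation}

For $0\le\rho<\sq-\nu$ let $J_\rho(t):=\int e^{-\rho x}v(t,x)\,dx$. By \eqref{heat},
\[
e^{-\rho^2t/2}J_\rho(t)=J_\rho(0)-\int_0^t\!\!\int e^{-\rho^2s/2-\rho x}q(s,x)\,dx\,ds.
\]
So $J_0(\infty)$ exists and $\int_0^\infty Q<\infty$. For $\rho>0$, \eqref{env} gives
\begin{equation}\label{J}
J_\rho(t)\le Ke^{-(\sq-\rho)\gamma(t)}\quad\text{for large }t.
\end{equation}
Let $t\to\infty$ in the identities for $J_0$ and $J_\rho$, and subtract. We obtain
\begin{equation}\label{magic}
J_0(\infty)+\int_0^\infty Q(t)\big(1-e^{-\rho^2t/2}\big)dt=\int\tilde f(x)(1-e^{-\rho x})\,dx+\int_0^\infty\!\!\!\int e^{-\rho^2t/2}(e^{-\rho x}-1)q(t,x)\,dx\,dt.
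\end{equation}

Fix $0<\rho_1<(\sq-\nu)\wedge(\sq/10)$. For $\rho\le\rho_1/2$ we have $(e^{-\rho x}-1)^+\le K\rho e^{-\rho_1x}$. So the right side of \eqref{magic} is at most
\[
K\rho+K\rho\int_0^\infty e^{-\rho^2t/2}J_{\rho_1}(t)\,dt.
\]
By \eqref{mono}, $e^{-\sq\gamma(t)}=O(t^{-1})$, and then $J_{\rho_1}(t)=O(t^{-0.9})$ by \eqref{J}. Hence \eqref{magic} is $O(\rho^{0.8})$. This shows that $J_0(\infty)=0$. Taking $\rho=t^{-1/2}$, it also shows that $\int_t^\infty Q=O(t^{-0.4})$. A second use of \eqref{mono} and \eqref{J} gives $J_{\rho_1}(t)=O(t^{-1.26})$, which is integrable.

Now divide \eqref{magic} by $\rho$ and let $\rho\downarrow0$. In the double integral, use dominated convergence on $\{x<0\}$ and monotone convergence on $\{x>0\}$. This yields
\[
\lim_{\rho\downarrow0}\frac1\rho\int_0^\infty Q(t)\big(1-e^{-\rho^2t/2}\big)dt=\int x\tilde f(x)\,dx-\int_0^\infty\!\!\!\int xq(t,x)\,dx\,dt=:I.
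\]
The left side is nonnegative and $\iint x^-q<\infty$. Hence $\iint|x|q<\infty$ and $0\le I<\infty$. By \eqref{heat}, $\int xv(t,x)\,dx\to I$. Since $\int x^-v(t,x)\,dx\le KJ_{\rho_1}(t)\to0$, the limit $I(f)$ exists and equals $I$.

Finally, put $\lambda=\rho^2/2$ and $\bar Q(t):=\int_t^\infty Q$. We have shown that $\lambda^{1/2}\int_0^\infty e^{-\lambda t}\bar Q(t)\,dt\to\sq I$ as $\lambda\downarrow0$. Karamata's theorem and the monotone density theorem \cite[Theorems 1.7.1 and 1.7.2]{BGT} give $t^{1/2}\bar Q(t)\to\sq I/\Gamma(\frac12)$.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

Observe that $m(t)-m_B(t)=\frac1{\sq}\log\big(t^{3/2}e^{-\sq\gamma(t)}\big)$.

\emph{Step 1: (LL) fails.} Here $\ell=\infty$. By \eqref{Q} with $f=\theta H$, we have $\int_t^\infty e^{-\sq\gamma}=o(t^{-1/2})$. Then \eqref{mono} gives $t^{3/2}e^{-\sq\gamma(t)}\to0$, which is (i). From now on $\ell<\infty$.

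\emph{Step 2: the centering.} If $f\in\mathcal K$ and $f\le w$, then $T_tf\le w$. By \eqref{heat} and $h''=2g(w)h$,
\[
\frac d{dt}\int vh=\int\big(g(w)-g(T_tf)\big)vh\ge0.
\]
Since $h\le\theta+\ell x^+$ and $\int v\to0$, we get
\begin{equation}\label{low}
\ell I(f)\ge\int\tilde fh .
\end{equation}
In particular $I_0:=I(\theta H)>0$. By \eqref{Q},
\[
\int_t^\infty e^{-\sq\gamma(s)}ds\sim\frac2\ell\sqrt{\frac2\pi}\,I_0\,t^{-1/2}.
\]
The integrand is asymptotically equivalent to the monotone function $\exp\{-\sq\inf_{r\ge s}\gamma(r)\}$. So the monotone density theorem gives
\begin{equation}\label{gam}
t^{3/2}e^{-\sq\gamma(t)}\to\ell^{-1}\sqrt{2/\pi}\,I_0 .
\end{equation}
Thus $m-m_B$ converges. Applying \eqref{Q} to a general $f\in\mathcal K$ gives $I(f)=I_0C(f)$.

By \eqref{gam} and Theorem \ref{th1}, it remains to prove two things for bounded $f=\phi(-\,\cdot)$. The first is that $\int x^+v(t,x)\,dx\to I_0C(f)$. The second is that $C(f)<\infty$ if and only if $\int x^+\tilde f<\infty$. Truncating $f$ and using Lemma \ref{propC}(3), we already have
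\begin{equation}\label{liminf}
\liminf_{t\to\infty}\int x^+v(t,x)\,dx\ge I_0C(f).
\end{equation}

\emph{Step 3: the case $\int x^+\tilde f=\infty$.} Let $b_j:=\int_j^{j+1}\tilde f$. Then $\sum_{j\ge1}jb_j=\infty$, and hence $\sum_{j\ge1}j(b_j\wedge j)=\infty$. By \eqref{FK}, $T_1f\ge K^{-1}L_1f$, so $e^{\sq x}T_1f(x)\ge K^{-1}b_j$ on $[j,j+1]$. Also $h(x)\ge h'(0)x$ for $x\ge0$. Applying \eqref{low} to $(T_1f\wedge w)1_{(-\infty,n]}$ gives
\[
C(f)\ge K^{-1}\sum_{1\le j<n}j(b_j\wedge j)\quad\text{for all }n.
\]
So $C(f)=\infty$, and \eqref{liminf} finishes this case.

\emph{Step 4: the case $\int x^+\tilde f<\infty$.} Let $N(f):=\sup_t\int x^+v(t,x)\,dx$. We claim that there is a constant $K_0$ such that
\begin{equation}\label{N}
N(f)\le2\int x^+\tilde f+2K_0\qquad\text{for all }0\le f\le\theta.
\end{equation}
By monotone convergence we may assume $f\in\mathcal K$. Take $R$ from Lemma \ref{propC}(2) with $k=0$ and $\eps=\frac12$. If $a\ge R$ and $e^{\sq a}\ge4C(f)/C(w_0)$, then $v(s,0)\le V_0(s,-a)$ for all $s>0$. Integrating \eqref{heat} against $x^+$ therefore gives
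\[
N(f)\le\int x^+\tilde f+\frac12\int_0^\infty v(s,0)\,ds\le\int x^+\tilde f+\frac12e^{\sq a}\eta(a),\qquad\eta(a):=\int_0^\infty e^{-\sq a}V_0(s,-a)\,ds.
\]
The integrand of $\eta(a)$ is at most $h(-a)$, which is at most $\theta$ and tends to $0$ as $a\to\infty$. For large $s$, Lemma \ref{ref}(2) and \eqref{gam} also bound it by
\[
e^{-\sq\gamma_0(s)}(\theta+\ell\gamma_0(s))=O(s^{-3/2}\log s),
\]
uniformly in $a\ge0$. Hence $\eta(a)\to0$ as $a\to\infty$.

Choose $a_0\ge R$ with $\eta\le I_0C(w_0)/4$ on $[a_0,\infty)$, and take $e^{\sq a}=e^{\sq a_0}\vee(4C(f)/C(w_0))$. Then
\[
N(f)\le\int x^+\tilde f+K_0+\tfrac12I(f),
\]
with $K_0$ independent of $f$. Since $I(f)\le N(f)$ and $I(f)<\infty$, this implies \eqref{N}.

Now let $f\le M\theta$ with $M\ge1$, and put $f^n:=M^{-1}f1_{(n,\infty)}$. For $a,n>0$, \eqref{N} gives
\[
N(f^n)\le e^{-\sq a}N(f^n(\cdot-a))\le2\int_n^\infty(x+a)\tilde f(x)\,dx+2K_0e^{-\sq a}.
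\]
Letting $n\to\infty$ and then $a\to\infty$ shows that $N(f^n)\to0$. By Lemma \ref{basic}(2),
\[
\limsup_{t\to\infty}\int x^+v(t,x)\,dx\le I_0C(f1_{(-\infty,n]})+MN(f^n).
\]
The right side is finite and tends to $I_0C(f)$. Together with \eqref{liminf}, this completes the proof.\qed

\section{Probabilistic representation of the limiting process}\label{s4}

\subsection{Proof of Theorem \ref{th3}}

\emph{Step 1: the random shift.} For $\lambda>0$ let $D_t^\lambda:=\langle\Phi(\lambda e^{\sq(\cdot-\sq t)}),X_t\rangle$, so that $D^1_t=D_t$. Translates of $w$ are fixed by $T_t$. Hence $e^{-D_t^\lambda}$ is a bounded martingale for the natural filtration $(\mathcal F_t)$; if $w$ is unbounded, use monotone convergence. So $D^\lambda_t$ converges in probability to some $D^\lambda_\infty\in[0,\infty]$.

For fixed $R$, the contribution of $[\sq t-R,\infty)$ to $D^\lambda_t$ has mean
\[
\int L_t\big(\Phi(\lambda e^{-\sq\,\cdot})1_{(-\infty,R]}\big)(-x)\,\mu(dx)=O(t^{-1/2}).
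\]
On the complement, \eqref{rv} shows that the ratio of the integrands of $D_t^\lambda$ and $D_t$ is uniformly close to $\lambda$ when $R$ is large. Therefore $D_\infty^\lambda=\lambda D_\infty$, and
\begin{equation}\label{cond}
\p_\mu\big[e^{-\lambda D_\infty}\,\big|\,\mathcal F_s\big]=e^{-D_s^\lambda}.
\end{equation}
Take $s=0$ and let $\lambda\to0$ and $\lambda\to\infty$. This gives \eqref{lapD} and the finiteness of $D_\infty$.

\emph{Step 2: convergence of Laplace functionals.} Let $\phi\in C_c^+(\R)$ be nonzero. By the Markov property,
\[
\p_\mu\big[e^{-\langle\phi,\cE_t\rangle}\,\big|\,\mathcal F_s\big]=\exp\big\{-\langle u_\phi(t-s,\cdot-m(t)),X_s\rangle\big\}.
\]
By Theorem \ref{th1}, the integrand at $y$ tends to $\Phi(C(\phi)e^{\sq(y-\sq s)})$. By \eqref{env} it is at most $K(1+e^{\nu y})$, which is a.s.\ $X_s$-integrable. In view of \eqref{cond},
\begin{equation}\label{stable}
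\p_\mu\big[\xi e^{-\langle\phi,\cE_t\rangle}\big]\to\p_\mu\big[\xi e^{-C(\phi)D_\infty}\big]
\end{equation}
for every bounded $\mathcal F_s$-measurable $\xi$. By approximation in $L^1$, this extends to $\xi=e^{-\lambda D_\infty}$.

\emph{Step 3: the structure of $C$.} We use the continuity theorem for random measures \cite[Chapter 4]{Kallenberg}: a pointwise limit $F$ of Laplace functionals on $C_c^+(\R)$, with $F(\lambda\phi)\to1$ as $\lambda\to0$, is the Laplace functional of a random Radon measure. By Theorem \ref{th1} with $\mu=r\delta_x$ and Lemma \ref{propC}(4), it applies to $\exp\{-r\Phi(C(\phi)e^{\sq x})\}$. Take $r=1/\Phi(e^{\sq x})$ and let $x\to-\infty$. By \eqref{rv} and a second application, $e^{-C(\phi)}$ is the Laplace functional of a random Radon measure.

Since $C(\phi(\cdot+a))=e^{\sq a}C(\phi)$, this random measure is exponentially stable. Maillard's theorem \cite[Theorem 3.1]{Maillard} then provides $\iota\ge0$ and a measure $\Lambda$ on the nonzero Radon measures such that
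\begin{equation}\label{LK}
C(\phi)=\iota\int\phi(x)e^{-\sq x}dx+\int F_\phi(\chi)\Lambda(d\chi),\qquad F_\phi(\chi):=\int\big(1-e^{-\langle\phi,\chi+x\rangle}\big)\sq e^{-\sq x}dx.
\end{equation}
By Lemma \ref{propC}(3), \eqref{LK} extends from $C_c^+(\R)$ to lower semicontinuous $\phi\in\mathcal B_b^+(\R)$. If $C(\phi)<\infty$, dominated convergence gives
\[
\lim_{\lambda\to\infty}C(\lambda\phi)/\lambda=\iota\int\phi(x)e^{-\sq x}dx.
\]

Let $f\in C_c^+(\R)$ be nonzero. For $\lambda\ge1$ we have $C(\lambda f)=C(T_1(\lambda f))\le C(\lambda T_1f)$. Dividing by $\lambda$ and letting $\lambda\to\infty$, we find
\[
\iota\int e^{\sq x}f(x)\,dx\le\iota\int e^{\sq x}T_1f(x)\,dx.
\]
But $q>0$ in \eqref{heat}, so the second integral is strictly smaller than the first. Hence $\iota=0$.

Fix a nonzero $\phi_0\in C_c^+(\R)$. Then $0<F_{\phi_0}<\infty$ holds $\Lambda$-a.e., and $F_{\phi_0}\Lambda/C(\phi_0)$ is a probability measure. Let $\chi$ have this law, and put
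\[
\triangle:=\chi+\tfrac1{\sq}\log\big(C(\phi_0)/F_{\phi_0}(\chi)\big).
\]
Since $F_\phi(\chi+a)=e^{\sq a}F_\phi(\chi)$, we have $\E F_\phi(\triangle)=C(\phi)$. By Campbell's formula, $\cE_\infty=\sum_i(\triangle_i+e_i)$ satisfies \eqref{lapE}. Lemma \ref{propC}(4) shows that it is a.s.\ Radon. Now \eqref{stable} with $\xi=e^{-\lambda D_\infty}$ gives the joint convergence.\qed

\subsection{Proof of Theorem \ref{th4}}

By \eqref{lapE} with $\phi=\lambda1_{(y,\infty)}$ and $\lambda\to\infty$,
\[
\p(\max\cE_\infty\le y\,|\,D_\infty)=\exp\{-\tilde cD_\infty e^{-\sq y}\},\qquad\tilde c=\sup_\lambda C(\lambda H).
\]

Suppose that (KO) fails. In \eqref{rec} take $\tau=\tau(\lambda):=1\wedge g(e\lambda)^{-1}$ and $r=\sqrt\tau$. With $b:=e^{-1}\p(B_1\ge1+\sq)$, we get $C(\lambda H)\ge e^{\sqrt{2\tau(\lambda)}}C(b\lambda H)$. Hence
\[
\log C(b^{-n}H)\ge\log C(H)+\sum_{j=1}^n\sqrt{2\tau(b^{-j})}.
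\]
Since $g$ is monotone and (KO) fails, the series diverges. So $\tilde c=\infty$, and $\max\cE_\infty=+\infty$ a.s.\ on $\{D_\infty>0\}$.

Suppose that (KO) holds. Then $g(\infty)=\infty$, so $\lambda^*<\infty$ and $\int^\infty d\lambda/\psi(\lambda)<\infty$. Comparison with solutions of $u'=-\psi(u)$ shows that $u^\lambda:=u_{\lambda1_{[0,\infty)}}$ is bounded at time $1$, uniformly in $\lambda$.

Let $\Psi(y):=\int_{\lambda^*}^y\psi$. For $y\ge2\lambda^*$ we have $\Psi(y)\ge\frac y2\psi(\frac y2)$, so $\int^\infty\Psi^{-1/2}<\infty$. This integral diverges at $\lambda^*$. Hence the relation $\int_{z(x)}^\infty(4\Psi)^{-1/2}=x$ defines a solution of $\frac12z''=\psi(z)$ on $(0,\infty)$ with $z(0+)=\infty$. By the maximum principle, $u^\lambda(t,-x)\le z(x)$ for all $x>0$, $t$ and $\lambda$. The Feynman--Kac formula, stopped at $-1$, now gives
\[
u^\lambda(1,-x)\le e\,z(1)\,\p\Big(\max_{s\le1}B_s\ge x-1\Big),\qquad x\ge1.
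\]

Let $\phi\in C_c^+(\R)$ and $y\in\R$, and let $f_\lambda$ be the reflection of $\phi+\lambda1_{(y,\infty)}$. The above bounds show that the increasing limit $f_\infty:=\lim_{\lambda\to\infty}T_1f_\lambda$ is bounded and has a Gaussian right tail. By Lemma \ref{propC}, $\lim_\lambda C(f_\lambda)=C(f_\infty)<\infty$. Taking $\phi=0$ shows that $\tilde c<\infty$. By \eqref{conv}, \eqref{lapD} and \eqref{lapE},
\begin{align*}
\p_\mu\big[e^{-\langle\phi,\cE_t\rangle};\max\cE_t\le y\big]&=\exp\Big\{-\int T_{t-1}f_\infty(-x-\gamma(t))\,\mu(dx)\Big\}\\
&\to\p_\mu\big[e^{-C(f_\infty)D_\infty}\big]=\E\big[e^{-\langle\phi,\cE_\infty\rangle};\max\cE_\infty\le y\big].
\end{align*}
The pairs $(\cE_t,\max\cE_t)$ are tight when the second coordinate takes values in $[-\infty,\infty]$. The last display identifies every limit point, and the joint convergence follows.\qed

\appendix
\section{Appendix}

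\begin{lemma}\label{app}
The following are equivalent: (i) $h'(+\infty)<\infty$; (ii) $\int_0^1g(\lambda)|\log\lambda|\lambda^{-1}d\lambda<\infty$; (iii) condition (LL).
\end{lemma}

\begin{proof}
Substitute $\lambda=w(x)$ and use $p(+\infty)=\sq$. This shows that (ii) is equivalent to $\int_0^\infty xg(w(x))\,dx<\infty$. Since $h''=2g(w)h$ and $h(x)\ge h'(0)x$, (i) implies this condition. Conversely, convexity gives $h(x)\le K(1+x)h'(x)$ for $x\ge0$. So $(\log h')'\le K(1+x)g(w)$, and (ii) implies (i).

By \eqref{psi}, $g(\lambda)$ is bounded above and below by constant multiples of $\beta\lambda+\int y(1\wedge\lambda y)\Pi(dy)$. The integral $\int_0^1(1\wedge\lambda y)|\log\lambda|\lambda^{-1}d\lambda$ equals $y$ for $y\le1$, and $1+\log y+\frac12(\log y)^2$ for $y>1$. By Fubini's theorem, (ii) and (iii) are equivalent.
\end{proof}

\end{document}
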